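\documentclass[a4paper]{article}
\usepackage{amssymb,mathtools,amsthm}
\DeclareMathOperator{\DL}{DL}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Fol}{Fol}
\newcommand*{\Z}{\mathbf Z}
\newcommand*{\E}{\mathbf E}
\newcommand*{\Prob}{\mathbf P}
\newcommand*{\U}{\mathcal U}
\newcommand*{\R}{\mathcal R}
\newcommand*{\sw}{\mathcal S}
\newcommand*{\orDL}{\vec{\DL}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\title{Subshifts, their spider-web graphs and Diestel-Leader limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Grigorchuk, Leemann and Nagnibeda proved that the de Bruijn and spider-web graphs on $k$ symbols converge, in the sense of Benjamini and Schramm, to the Diestel-Leader graph $\DL(k,k)$, a Cayley graph of the lamplighter group.
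These are the graphs attached to the full shift.
We consider the Rauzy and spider-web graphs of an arbitrary subshift.
We give a necessary and sufficient condition for convergence to $\DL(q,q)$, and show that the spectrum detects this convergence.
We prove convergence to a horocyclic product of two independent random trees for a class containing all subshifts with specification and all $\beta$-shifts, and convergence along arithmetic progressions for all sofic subshifts.
Finally, we determine all possible subsequential limits: they are exactly the unimodular random subgraphs of the graphs $\DL(k,k)$ without sources or sinks.
\end{abstract}

\section{Introduction}

Graphs that record the overlaps between words appear in network theory, in symbolic dynamics and in group theory.
Their local limits link these subjects, and allow spectral information to pass between finite and infinite graphs.

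The starting point of this paper is the theorem of Grigorchuk, Leemann and Nagnibeda \cite{GLN}.
It says that the de Bruijn graphs on $k$ symbols converge to the Diestel-Leader graph $\DL(k,k)$, which is a Cayley graph of the lamplighter group $\Z/k\Z\wr\Z$.
The same holds for the spider-web graphs, their tensor products with oriented cycles.
De Bruijn graphs are the Rauzy graphs of the full shift, and one may ask what happens for other subshifts.

Two classes have been treated.
For subshifts of finite type, Leemann \cite{Le} obtained a limit carried by horocyclic products of trees.
For subshifts whose complexity $p(n)$ is unbounded and subexponential, Leemann, Nagnibeda, Skripchenko and Veprev \cite{LNSV} extended a result of Drummond \cite{Dr}.
They proved that convergence of the graphs, convergence of their spectral measures and the condition $p(n+1)/p(n)\to1$ are equivalent, and that the limit is then the line.
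See \cite{GLMZ} for recent work on polynomial complexity.
Kaimanovich \cite{Ka} gave a direct approach to the theorem of \cite{GLN}, and announced a project with Leemann and Nagnibeda on more general sequences of graphs.
We have not found a published treatment of subshifts of positive entropy beyond those of finite type.

Our first result, Theorem~\ref{ThmLamplighter}, holds for every infinite subshift and every integer $q\geq1$.
The spider-web graphs converge to $\DL(q,q)$ if and only if their spectral measures converge to that of $\DL(q,q)$, and if and only if all but $o(p(n))$ words of length $n$ have exactly $q$ extensions on each side.
No other regular graph can be the limit.
For the full shift this is the theorem of \cite{GLN}, and for $q=1$ it is the criterion of \cite{LNSV} for convergence to the line.

We then consider subshifts on which the uniform distribution on words is dominated by an invariant measure (Definition~\ref{DefDom}).
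If this measure is mixing, the graphs converge to the horocyclic product of two independent random trees, whose laws we identify (Theorem~\ref{ThmHorocyclic}).
This covers all subshifts with specification and all $\beta$-shifts.
Convergence along the residue classes modulo some integer holds for all factors of $\beta$-shifts and of $S$-gap shifts (Corollary~\ref{CorExamples}), and for all sofic subshifts, irreducible or not (Proposition~\ref{PropSofic}).

These results suggest that the limits should always be horocyclic products, and that convergence should be governed by the ratio $p(n+1)/p(n)$.
Both statements are false, already for sofic subshifts (Example~\ref{ExSofic}).
Theorem~\ref{ThmAllLimits} gives the correct general statement.
Over $k$ letters, every subsequential limit is a unimodular random subgraph of $\DL(k,k)$ without sources or sinks.
Conversely, all such random graphs are subsequential limits for a single topologically mixing subshift over $k+1$ letters, and $k$ letters do not suffice.
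We do not determine which of them are limits of a whole sequence, except for regular graphs.

Several ideas come from earlier work.
The description of a neighbourhood by the two ends of a word is that of \cite{Le,Ka}.
Invariant measures on horocyclic products were built from conformal measures by Kaimanovich and Sobieczky \cite{KS}.
Tetrahedra in Diestel-Leader graphs were used by Bartholdi and Woess \cite{BW}, and the second moment of the spectral measure is used as in \cite{LNSV}.

Section~\ref{SecDef} fixes the notation, and Section~\ref{SecLocal} describes the local structure of spider-web graphs.
Convergence to the lamplighter graph is characterized in Section~\ref{SecLamp}.
Section~\ref{SecHoro} deals with horocyclic products.
Section~\ref{SecGeneral} treats sofic subshifts and the set of all limits.

\section{Definitions and preliminaries}\label{SecDef}

Graphs may have loops and multiple edges.
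Removing the arrow from the name of an oriented graph means forgetting the orientation.
Paths and connectedness refer to the non-oriented graph unless stated otherwise.
A \emph{source} is a vertex with no incoming edge, and a \emph{sink} is a vertex with no outgoing edge.
The \emph{$r$-ball} at a vertex is the union of the paths of length at most $r$ starting there.

Connected rooted graphs with a given degree bound form a compact metrizable space, in which two graphs are close if they have isomorphic large balls.
A finite graph defines a probability measure on this space, by taking the component of a uniformly chosen root.
\emph{Convergence} of finite graphs means weak convergence of these measures \cite{BS}, and a \emph{limit point} is the limit of a subsequence.
Every limit point is \emph{unimodular} \cite{BS,AL}, that is,
\[
\E\sum_v F(G,o,v)=\E\sum_v F(G,v,o)
\]
for every non-negative Borel function $F$ of doubly rooted graphs.

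The \emph{spectral measure} of a finite graph is the normalized counting measure on the eigenvalues of its non-oriented adjacency matrix.
Its moments count closed paths.
Hence, along a convergent sequence, it converges to the expected spectral measure at the root of the limit.

Let $A=\{0,\dots,k-1\}$ with $k\geq2$, and let $S$ be the shift on $A^\Z$, given by $(Sz)_i=z_{i+1}$.
A \emph{subshift} is a closed set $X\subseteq A^\Z$ with $SX=X$.
All our subshifts are infinite.
We write $L$ for the set of finite words occurring in $X$, $L_n$ for those of length $n$, and $p(n)=\abs{L_n}$.
For $w\in L_n$ we put $[w]=\{z\in X\mid z_1\dots z_n=w\}$.
If $h=\lim\frac1n\log p(n)$ is the entropy, then
\[
p(n)\to\infty,\qquad p(n)\leq p(n+1)\leq kp(n),\qquad p(n)\geq e^{nh}.
\]
A property holds for \emph{most words} if it fails for only $o(p(n))$ words of $L_n$.
By the middle inequalities, for most $w$ it then holds for all words of $L$ obtained from $w$ by deleting or adding a bounded number of letters at the ends.

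\begin{definition}
The \emph{Rauzy graph} $\vec\R_n$ has vertex set $L_n$ and edge set $L_{n+1}$, each edge going from its prefix to its suffix.
For $M\geq1$, the \emph{spider-web graph} $\vec\sw_{n,M}$ is the tensor product of $\vec\R_n$ with the oriented cycle of length $M$.
Its vertex set is $L_n\times\Z/M\Z$, and each edge $w\to w'$ of $\vec\R_n$ gives the edges $(w,i)\to(w',i+1)$.
\end{definition}

Thus $\vec\sw_{n,1}=\vec\R_n$.
For $X=A^\Z$ these are the graphs of \cite{GLN}.

\begin{definition}
A \emph{layered tree} is a rooted tree with an integer height function, zero at the root and changing by one along each edge.
Each vertex is required to have exactly one lower neighbour, its \emph{parent}, and a finite positive number of higher ones, its \emph{children}.

The \emph{horocyclic product} $T\boxtimes T'$ has as vertices the pairs $(u,v)$ whose heights add up to $0$.
There is an edge $(u,v)\to(u',v')$ when $u'$ is the parent of $u$ and $v'$ is a child of $v$.
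The root is the pair of roots, and the \emph{height} of $(u,v)$ is that of $v$.
If all vertices of both trees have $q$ children, the product is $\orDL(q,q)$.
\end{definition}

Horocyclic products are connected.
The graph $\orDL(1,1)$ is the oriented line.
For $q\geq2$, the graph $\orDL(q,q)$ is the oriented Cayley graph of $\Z/q\Z\wr\Z$ considered in \cite{GLN}; see \cite{Wo}.

\begin{definition}
We denote by $\U_k$ the set of unimodular laws of connected rooted oriented graphs that almost surely have no source, have no sink, and are isomorphic to a subgraph of $\orDL(k,k)$.
The subgraph need not be induced.
\end{definition}

\section{Local structure of spider-web graphs}\label{SecLocal}

\subsection{Tetrahedra}

The \emph{tetrahedron} $\Delta_t$ has as vertices the pairs $(u,v)$ of words over $A$ with $\abs u+\abs v=t$.
Its edges are $(au,v)\to(u,vb)$, for $a,b\in A$.
The \emph{level} of $(u,v)$ is $\abs v$.
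Every component of the part of $\orDL(k,k)$ between heights $i$ and $i+t$ is a copy of $\Delta_t$.

For $c\in L$, let $\Delta_t(c)$ be the subgraph formed by the vertices with $ucv\in L$ and the edges with $aucvb\in L$.

\begin{lemma}\label{LemBall}
Let $n\geq4r$ and write $w\in L_n$ as $ucv$ with $\abs u=\abs v=r$.
For all but at most $2k^{4r}$ words $w$, and for all $M$ and $i$, the $r$-ball of $\vec\sw_{n,M}$ at $(w,i)$ is isomorphic to the $r$-ball of $\Delta_{2r}(c)$ at $(u,v)$.
\end{lemma}

\begin{proof}
At most $k^{2r}\sum_{d=1}^{2r}k^d\leq2k^{4r}$ words $w$ are such that $c$ has a period in $\{1,\dots,2r\}$.
Take any other $w$, and consider the morphism
\[
(u',v')\mapsto(u'cv',\,i+\abs{v'}-r)
\]
from $\Delta_{2r}(c)$ to $\vec\sw_{n,M}$.
It is injective, since $u'cv'=u''cv''$ with $\abs{u'}\neq\abs{u''}$ would give $c$ such a period.
If a vertex has level strictly between $0$ and $2r$, every edge at its image is the image of an edge at that vertex.
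So all paths of length at most $r$ from $(w,i)$ lift to paths from $(u,v)$.
\end{proof}

In particular, the laws of the $r$-balls of $\vec\sw_{n,M}$ and of $\vec\R_n$ are within $2k^{4r}/p(n)$ in total variation, whatever $M$ is.
From now on we write $\vec\sw_n=\vec\sw_{n,M_n}$, where $(M_n)$ is an arbitrary sequence of positive integers.
The sequences $\vec\sw_n$ and $\vec\R_n$ have the same limits along the same subsequences, so in proofs we only consider $\vec\R_n$.

\begin{proposition}\label{PropUk}
Every limit point of $\vec\sw_n$ belongs to $\U_k$.
\end{proposition}

\begin{proof}
Unimodularity and the absence of sources and sinks pass to the limit.
By Lemma~\ref{LemBall}, almost surely every ball of the limit embeds in $\orDL(k,k)$.
This graph is transitive and locally finite, so K\"onig's lemma gives an embedding of the whole limit.
\end{proof}

\subsection{Minimal forbidden words}

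A word $awb\notin L$, with $a,b\in A$, is \emph{minimal forbidden} if $aw$ and $wb$ belong to $L$.
Let $f(n)$ be the number of such words of length $n$.
If $d^-(w)$ and $d^+(w)$ are the in-degree and the out-degree of $w$ in $\vec\R_n$, then
\begin{equation}\label{EqPaths}
\sum_{w\in L_n}d^-(w)d^+(w)=p(n+2)+f(n+2).
\end{equation}
For $c\in L$ put
\[
\Pre_t(c)=\{u\mid\abs u\leq t,\ uc\in L\},\qquad \Fol_t(c)=\{v\mid\abs v\leq t,\ cv\in L\}.
\]
These sets are finite trees, the parent of a word being obtained by deleting its first, respectively last, letter.
We say that $c$ is \emph{$t$-split} if $ucv\in L$ for all $u\in\Pre_t(c)$ and $v\in\Fol_t(c)$.
In that case $\Delta_t(c)$ is the product of the two trees, formed by the same rule as a horocyclic product.

\begin{lemma}\label{LemSplit}
If $f(n)=o(p(n))$, then for every $t$ most words are $t$-split, and every limit point of $\vec\sw_n$ is carried by horocyclic products.
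\end{lemma}

\begin{proof}
Suppose that $c\in L_n$ is not $t$-split.
Choose $u\in\Pre_t(c)$ and $v\in\Fol_t(c)$ with $ucv\notin L$ and with $\abs u+\abs v$ minimal.
Both words are non-empty, and $ucv$ is minimal forbidden.
So there are at most $t\sum_{i=2}^{2t}f(n+i)=o(p(n))$ such words $c$.

By Lemma~\ref{LemBall}, almost surely every ball of a limit point is a ball of a product of two layered trees with at most $k$ children per vertex.
These products form a compact set, being the continuous image of a compact space of pairs of trees.
The second assertion follows.
\end{proof}

\subsection{Cutting a unimodular graph into pieces}

A \emph{piece} of height $t$ is a connected subgraph of $\Delta_t$, taken with its levels, that has sources only at level $0$ and sinks only at level $t$.

Let $(G,o)$ have law $\nu\in\U_k$.
Since $G$ is connected and embeds in $\orDL(k,k)$, the height of a vertex relative to $o$ is well defined.
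For $0\leq i\leq t$, let $Q_i(o)$ be the component of $o$ in the subgraph induced on the relative heights $-i,\dots,t-i$.
It is isomorphic to a piece in which $o$ has level $i$.
Put $Q=Q_i(o)$, with $i$ uniform in $\{0,\dots,t\}$ and independent of $(G,o)$.

\begin{lemma}\label{LemPieces}
Conditionally on the isomorphism class of $Q$, the root $o$ is uniformly distributed in $Q$.
Moreover, for all $r$ and $\delta>0$ there is a finite disjoint union $H$ of pieces of the same height $t\geq1$ such that
\begin{enumerate}
\item the law of the $r$-ball in $H$ is within $\delta$, in total variation, of its law under $\nu$;
\item at most $\delta\abs H$ of the $\abs H$ vertices of $H$ have level $0$ or $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi\geq0$ be a function of rooted pieces.
For each $i$, let $o$ send the mass $\varphi(Q_i(o),o')/\abs{Q_i(o)}$ to each vertex $o'$ of $Q_i(o)$.
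The total mass received by $o$ is $\sum_i\varphi(Q_i(o),o)$.
By unimodularity, $\E\varphi(Q,o)$ is therefore the expected average of $\varphi(Q,\cdot)$ over $Q$.
This is the first assertion.

There are finitely many pieces of height $t$.
Approximating their probabilities, divided by their sizes, by rational numbers, we obtain a union $H$ which, rooted uniformly, is as close as we wish in law to $(Q,o)$.
The $r$-balls of $Q$ and of $G$ at $o$ coincide if $r\leq i\leq t-r$.
The level of $o$ is $0$ or $t$ with probability $2/(t+1)$.
It remains to take $t$ large.
\end{proof}

\section{Convergence to the Cayley graph of the lamplighter group}\label{SecLamp}

We can now characterize the subshifts for which the conclusion of \cite{GLN} holds.

\begin{theorem}\label{ThmLamplighter}
For every subshift and every integer $q\geq1$, the following are equivalent.
\begin{enumerate}
\item The oriented graphs $\vec\sw_n$ converge to $\orDL(q,q)$.
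\item The graphs $\sw_n$ converge to $\DL(q,q)$.
\item The spectral measures of $\sw_n$ converge to the spectral measure of $\DL(q,q)$.
\item Most words $w$ satisfy $d^-(w)=d^+(w)=q$.
\end{enumerate}
Moreover, if the graphs $\sw_n$ converge to a law carried by regular graphs of degree $D$, then $D$ is even and these conditions hold with $q=D/2$.
\end{theorem}

\begin{proof}
Clearly 1 implies 2, and 2 implies 3.

Assume 3, and let $(G,o)$ be distributed according to any limit point of $\vec\R_n$.
Its expected spectral measure is that of $\DL(q,q)$, so it is supported in $[-2q,2q]$ and has second moment $2q$.
By Proposition~\ref{PropUk}, $G$ has no loops or multiple edges, hence $\E\deg(o)=2q$.
The mean degree of $\R_n$ is $2p(n+1)/p(n)$, and the limit point was arbitrary.
Therefore
\begin{equation}\label{EqRatio}
p(n+1)/p(n)\to q.
\end{equation}

Almost surely the spectral measure at $o$ is supported in $[-2q,2q]$.
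So there are at most $(2q)^s$ closed paths of length $s$ at $o$.
In a connected graph of bounded degree, the exponential growth rate of these numbers is the norm of the adjacency operator \cite{MW}.
Hence the adjacency operator of $G$, and that of each of its subgraphs, has norm at most $2q$.
Applying it to the constant function on the piece $Q$ gives
\[
\sum_{v\in Q}\deg_Q(v)^2\leq4q^2\abs Q.
\]
By Lemma~\ref{LemPieces}, $\E\deg_Q(o)^2\leq4q^2$.
Now $\deg_Q(o)=\deg(o)$ whenever the level of $o$ is neither $0$ nor $t$.
Letting $t\to\infty$, we obtain $\E\deg(o)^2\leq(\E\deg(o))^2$, that is,
\begin{equation}\label{EqDeg}
d^-(o)+d^+(o)=2q\quad\text{almost surely.}
\end{equation}
It follows that $d^-(o)d^+(o)\leq q^2$, with equality only if both degrees equal $q$.
But \eqref{EqPaths} and \eqref{EqRatio} give $\E\,d^-(o)d^+(o)\geq q^2$.
So $d^-(o)=d^+(o)=q$ almost surely, for every limit point.
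This proves 4.

Assume 4.
Then $p(n+1)=(q+o(1))p(n)$, and the left-hand side of \eqref{EqPaths} is $(q^2+o(1))p(n)$.
Hence $f(n+2)=o(p(n))$.
By Lemma~\ref{LemSplit}, every limit point is carried by horocyclic products.
By 4, all in-degrees and out-degrees in these products equal $q$.
So all vertices of both trees have $q$ children, which proves 1.

Under the hypothesis of the last assertion, \eqref{EqRatio} and \eqref{EqDeg} hold with $q=D/2$.
The argument following \eqref{EqDeg} shows that $q$ is an integer and that 4 holds.
\end{proof}

\begin{remark}
The full shift satisfies 4 with $q=k$.
The product of the full shift on $q\geq2$ letters with a Sturmian subshift also satisfies 4, and it is neither of finite type nor of subexponential complexity.
\end{remark}

\section{Convergence to horocyclic products}\label{SecHoro}

\begin{definition}\label{DefDom}
An invariant probability measure $\mu$ on $X$ \emph{dominates} $X$ if for every $\varepsilon>0$ there is $C$ such that, for all large $n$, at most $\varepsilon p(n)$ words $w\in L_n$ satisfy $\mu[w]<1/(Cp(n))$.
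\end{definition}

In the language of statistics, the uniform measures on the sets $L_n$ are contiguous to $\mu$.
Throughout this section, $\mu$ dominates $X$.

\subsection{The two ends of a random word}

Let $X_1=\{z_1z_2\dots\mid z\in X\}$ and $X_2=\{\dots z_{-1}z_0\mid z\in X\}$.
Let $\mu_1$ and $\mu_2$ be the images of $\mu$ on these spaces, and put $m=\mu_1\otimes\mu_2$.
The symbol $[u]$ also denotes the set of elements of $X_1$ beginning with $u$, or of $X_2$ ending with $u$.
We write $\sigma$ for the deletion of the first letter on $X_1$ and of the last letter on $X_2$.
It preserves $\mu_1$ and $\mu_2$.

For $\xi\in X_j$, let $T(\xi)$ be the component of the root $(0,\xi)$ in the graph on $\Z\times X_j$ in which the parent of $(i,\xi')$ is $(i-1,\sigma\xi')$.
This is a layered tree.
The descendants of $x\in X_1$ up to depth $t$ form the tree $\Pre_t(x)=\{u\mid\abs u\leq t,\ ux\in X_1\}$.
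The tree $\Fol_t(y)$ is defined similarly for $y\in X_2$.

Choose $w$ uniformly in $L_n$.
Then choose $z\in[w]$ according to $\mu$ conditioned on $[w]$, taking any fixed point of $[w]$ if $\mu[w]=0$.
Let $\Prob_n$ be the law of $z$.
With $\varepsilon$ and $C$ as in Definition~\ref{DefDom}, for large $n$ and all Borel sets $E$ we have
\begin{equation}\label{EqDom}
\Prob_n(E)\leq C\mu(E)+\varepsilon.
\end{equation}
In particular, $\mu(E_n)\to0$ implies $\Prob_n(E_n)\to0$.
Put
\[
x=z_1z_2\dots\in X_1,\qquad y=\dots z_{n-1}z_n\in X_2,
\]
and let $\theta_n$ be the law of $(x,y)$ under $\Prob_n$.

\begin{lemma}\label{LemEnds}
We have $f(n)=o(p(n))$.
Moreover, fix $r,t\geq0$ and write $w=ucv$ with $\abs u=\abs v=r$.
With $\Prob_n$-probability tending to $1$,
\[
\Pre_t(c)=\Pre_t(\sigma^rx)\quad\text{and}\quad\Fol_t(c)=\Fol_t(\sigma^ry).
\]
\end{lemma}

\begin{proof}
Let $y^{(s)}$ be the suffix of length $s$ of $y\in X_2$.
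As $s$ grows, the finite sets $\Fol_t(y^{(s)})$ decrease to $\Fol_t(y)$.
Hence
\begin{equation}\label{EqStab}
\mu_2\{y\mid\Fol_t(y^{(s)})\neq\Fol_t(y)\}\to0\quad\text{as }s\to\infty.
\end{equation}
The same holds on the other side.
Together with \eqref{EqDom}, this gives the second assertion.

If $aw'b$ is minimal forbidden of length $n+1$, then every $y$ ending with $aw'$ satisfies $b\in\Fol_1(y^{(n-1)})\setminus\Fol_1(y)$.
By \eqref{EqStab}, the union of the cylinders $[aw']$ arising in this way has measure tending to $0$.
By \eqref{EqDom} there are $o(p(n))$ of them, so $f(n+1)=o(p(n))$.
\end{proof}

\begin{lemma}\label{LemBorel}
Suppose that $\theta_{n_i}\to\theta$ weakly.
Then the integrals of $\psi_1(x)\psi_2(y)$ converge for all bounded Borel functions $\psi_1$ and $\psi_2$.
Moreover, $\vec\sw_{n_i}$ converges to the law of $T(x)\boxtimes T(y)$ under $\theta$.
\end{lemma}

\begin{proof}
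By \eqref{EqDom}, for large $n$ the $j$-th marginal of $\theta_n$ gives each Borel set $E$ a mass at most $C\mu_j(E)+\varepsilon$.
The same bound holds for $\theta$, first for clopen sets and then, by regularity, for Borel sets.
Approximating Borel sets by clopen sets in $\mu_j$-measure, we obtain convergence on all Borel rectangles.
The first assertion follows.

By Lemmas~\ref{LemBall}, \ref{LemSplit} and~\ref{LemEnds}, applied with $t=2r$, the $r$-ball at $w$ is isomorphic to the $r$-ball of $T(x)\boxtimes T(y)$ with probability tending to $1$.
The latter ball is constant on each set of a finite partition of $X_1\times X_2$ into Borel rectangles.
So its law converges.
\end{proof}

\subsection{The limit measure}

In this subsection we assume in addition that
\begin{equation}\label{EqHyp}
\mu\text{ is mixing,}\qquad\text{or}\qquad\mu\text{ is ergodic and }p(n)=O(e^{nh}).\tag{$\ast$}
\end{equation}

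\begin{lemma}\label{LemAC}
Every limit point $\theta$ of $(\theta_n)$ is absolutely continuous with respect to $m$.
\end{lemma}

\begin{proof}
By regularity, it is enough to find for each $\varepsilon'>0$ a constant $C'$ such that $\theta(E)\leq C'm(E)+\varepsilon'$ for all clopen sets $E$.
If $\mu$ is mixing, the $\mu$-probability that $(x,y)\in E$ tends to $m(E)$, and \eqref{EqDom} gives the bound.

Suppose now that $p(n)\leq C_0e^{nh}$ for all $n$.
For $u,v\in L_s$ we have
\[
\theta([u]\times[v])\leq\limsup_n\frac{p(n-2s)}{p(n)}\leq C_0e^{-2sh}\leq\frac{C_0^3}{p(s)^2}.
\]
For large $s$, the set $E$ is a disjoint union of such rectangles.
At most $2\varepsilon p(s)^2$ of them have $\mu[u]$ or $\mu[v]$ smaller than $1/(Cp(s))$.
The others satisfy $p(s)^{-2}\leq C^2\mu[u]\mu[v]$.
Hence $\theta(E)\leq C_0^3C^2m(E)+2\varepsilon C_0^3$.
\end{proof}

Let $g_1(x)$ be the conditional probability under $\mu_1$ of the first letter of $x$, given $\sigma x$.
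Let $g_2(y)$ be the conditional probability under $\mu_2$ of the last letter of $y$, given $\sigma y$.
Both functions are positive almost everywhere.

\begin{lemma}\label{LemConformal}
Suppose that $\theta_{n_i}\to\Phi m$, that $\theta_{n_i+1}\to\Phi'm$ and that $p(n_i+1)/p(n_i)\to\lambda$.
Then, $m$-almost everywhere,
\[
\lambda g_1(x)\Phi'(x,y)=\Phi(\sigma x,y),\qquad\lambda g_2(y)\Phi'(x,y)=\Phi(x,\sigma y).
\]
\end{lemma}

\begin{proof}
Fix a letter $b$ and put $Y_b=\{y\in X_2\mid yb\in X_2\}$.
The words of $L_{n+1}$ beginning with $u$ and ending with $vb$ correspond to the words $w\in L_n$ beginning with $u$, ending with $v$, and such that $wb\in L$.
By Lemma~\ref{LemEnds} with $r=0$, the last condition is equivalent to $y\in Y_b$ outside an event of probability $o(1)$.
Lemma~\ref{LemBorel} therefore gives
\begin{equation}\label{EqConf}
\lambda\,(\Phi'm)([u]\times[vb])=(\Phi m)\bigl([u]\times([v]\cap Y_b)\bigr).
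\end{equation}
The left-hand side is the integral of $\lambda\Phi'(x,yb)g_2(yb)$ over $[u]\times([v]\cap Y_b)$ with respect to $m$.
As $u$ and $v$ are arbitrary, this function equals $\Phi(x,y)$ almost everywhere on $X_1\times Y_b$.
Since $\sigma$ preserves $\mu_2$, the second identity follows.
The first is symmetric.
\end{proof}

\begin{proposition}\label{PropResidue}
The eigenvalues of $(X,\mu,S)$ are the $d$-th roots of unity, for some $d\geq1$.
The measures $\theta_n$ converge along each residue class modulo $d$.
If $d=1$, the density of the limit is positive $m$-almost everywhere.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the countable group of eigenvalues.
For $\zeta\in\Lambda$, choose an eigenfunction $\psi_\zeta$ of modulus one.
Approximate it by functions of finitely many coordinates, and use $\psi_\zeta=\zeta^{-N}\psi_\zeta\circ S^N$ with $N\to\pm\infty$.
This shows that $\psi_\zeta$ coincides almost everywhere with a function $\psi_{\zeta,1}$ of $z_1z_2\dots$, and also with a function $\psi_{\zeta,2}$ of $\dots z_{-1}z_0$.
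We take both of modulus one everywhere and put
\[
\chi_\zeta(x,y)=\overline{\psi_{\zeta,1}(x)}\,\psi_{\zeta,2}(y).
\]
These functions are orthonormal in $L^2(m)$.

Call a bounded function $\Psi$ \emph{balanced} if $\Psi(\sigma x,y)=\Psi(x,\sigma y)$ almost everywhere.
Its lift $(z,z')\mapsto\Psi(z_1z_2\dots,\,\dots z'_{-1}z'_0)$ is then invariant under $S\times S$.
An invariant function in $L^2(\mu\otimes\mu)$ is the kernel of a compact operator commuting with $S$, and the eigenvalues of $S$ are simple by ergodicity.
So every balanced function lies in the closed span of the $\chi_\zeta$.

Suppose that $\theta_{n_i}\to\theta$.
For $\mu$-almost every $z$, the pair $(x,y)$ defined from $z$ and $n$ satisfies $\chi_\zeta(x,y)=\zeta^n$.
By \eqref{EqDom} and Lemma~\ref{LemBorel}, $\zeta^{n_i}$ converges to $c_\zeta=\int\chi_\zeta\,d\theta$.
Since $\abs{c_\zeta}=1$, the measure $\theta$ is carried by the set
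\[
D=\{(x,y)\mid\chi_\zeta(x,y)=c_\zeta\text{ for all }\zeta\in\Lambda\}.
\]
By Lemma~\ref{LemAC}, $m(D)>0$.
Bessel's inequality for the indicator of $D$ gives $\abs\Lambda\,m(D)^2\leq m(D)$.
So $\Lambda$ is finite, of some order $d$.
If all $n_i$ lie in one residue class modulo $d$, then $D$ depends only on that class.
Every balanced function is constant almost everywhere on $D$.

Let $\Phi m$ and $\tilde\Phi m$ be two limit points along the same class.
Passing to subsequences and applying Lemma~\ref{LemConformal}, we see that both densities satisfy
\[
g_2(y)\Phi(\sigma x,y)=g_1(x)\Phi(x,\sigma y).
\]
Hence the function $\Phi/(\Phi+\tilde\Phi)$, given the value $2$ where the denominator vanishes, is balanced.
It is therefore constant on $D$.
Both densities vanish outside $D$ and have integral one, so the constant is $1/2$.
Thus $\Phi=\tilde\Phi$, and this function is positive almost everywhere on $D$.
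If $d=1$, then $m(D)=1$.
\end{proof}

We say that a measure $\nu$ on $X_2$ is \emph{conformal} if $\nu(Eb)=e^{-h}\nu(E)$ for every letter $b$ and every Borel set $E\subseteq Y_b$.
The definition on $X_1$ is symmetric.

\begin{theorem}\label{ThmHorocyclic}
Let $\mu$ be an invariant probability measure that dominates $X$.
\begin{enumerate}
\item Every limit point of $\vec\sw_n$ is carried by horocyclic products.
\item If \eqref{EqHyp} holds, there is $d\geq1$ such that $\vec\sw_n$ converges along each residue class modulo $d$.
\item Suppose that \eqref{EqHyp} holds and that all positive powers of $S$ are ergodic, as is the case when $\mu$ is mixing.
Then $p(n+1)/p(n)\to e^h$, and for $j=1,2$ there is a unique conformal probability measure $\nu_j\ll\mu_j$.
The graphs $\vec\sw_n$ converge to $T(x)\boxtimes T(y)$, where $x$ and $y$ are independent with laws $\nu_1$ and $\nu_2$.
\end{enumerate}
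\end{theorem}

\begin{proof}
Part 1 follows from Lemmas~\ref{LemEnds} and~\ref{LemSplit}.
Part 2 follows from Proposition~\ref{PropResidue} and Lemma~\ref{LemBorel}.

In Part 3 we have $d=1$, so $\theta_n\to\Phi m$ with $\Phi>0$ almost everywhere, and the graphs converge.
Their mean out-degree $p(n+1)/p(n)$ therefore converges, necessarily to $e^h$.
Lemma~\ref{LemConformal} becomes
\[
e^hg_2(y)\Phi(x,y)=\Phi(x,\sigma y).
\]
The function $\Phi_2(y)=\int\Phi(x,y)\,d\mu_1(x)$ satisfies the same equation.
So, for almost every $x$, the ratio $\Phi(x,\cdot)/\Phi_2$ is $\sigma$-invariant, hence constant by ergodicity.
Thus $\Phi m$ is the product of its marginals $\nu_1$ and $\nu_2$.

Taking $u$ empty in \eqref{EqConf} shows that $\nu_2$ is conformal.
The density of any other conformal probability measure $\nu\ll\mu_2$ satisfies the same equation as $\Phi_2$, so it equals $\Phi_2$ by ergodicity.
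The argument for $\nu_1$ is symmetric.
We conclude with Lemma~\ref{LemBorel}.
\end{proof}

\subsection{Examples}

A subshift has \emph{specification} if there is $\tau$ such that any two words of $L$ can be joined, within $L$, by a word of length $\tau$.
It has \emph{weak specification} if they can be joined by a word of length at most $\tau$.
Irreducible sofic subshifts have weak specification.

We use the following result of Climenhaga and Thompson \cite[Sections 2, 3 and 5]{CT}, which goes back to Bowen \cite{Bo} in the case of specification.
Suppose that $X$ has weak specification, or is an infinite subshift factor of a $\beta$-shift or of an $S$-gap shift.
Then $X$ has a unique measure of maximal entropy $\mu$, which is thus ergodic, and $p(n)=O(e^{nh})$.
Moreover, for every $\varepsilon>0$ there is $K>0$ such that $\mu[w]\geq Ke^{-nh}$ for all but $\varepsilon p(n)$ words $w\in L_n$.

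\begin{corollary}\label{CorExamples}
For all these subshifts, there is $d$ such that $\vec\sw_n$ converges along each residue class modulo $d$ to a law carried by horocyclic products.
For subshifts with specification and for all $\beta$-shifts, the whole sequence converges to the limit described in Part 3 of Theorem~\ref{ThmHorocyclic}.
\end{corollary}

\begin{proof}
Since $p(n)\geq e^{nh}$, the measure $\mu$ dominates $X$, and \eqref{EqHyp} holds.
If $X$ has specification, so does each system $(X,S^j)$.
Then $\mu$ is its unique measure of maximal entropy, and is therefore ergodic for $S^j$.
For a $\beta$-shift, $\mu$ is mixing \cite{Wa}.
\end{proof}

\section{General results on limits of spider-web graphs}\label{SecGeneral}

\subsection{Sofic subshifts}

Recall that $X$ is \emph{sofic} if $L$ is a regular language.
We do not assume irreducibility here.

\begin{proposition}\label{PropSofic}
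If $X$ is sofic, there is $d\geq1$ such that $\vec\sw_n$ converges along each residue class modulo $d$.
\end{proposition}

\begin{proof}
Call two words $c$ and $c'$ equivalent if, for all $u$ and $v$, the conditions $ucv\in L$ and $uc'v\in L$ are equivalent.
There are finitely many classes, and each is a regular language.
Let $a_\gamma(s)$ be the number of words of length $s$ in the class $\gamma$.
By \cite[Theorem V.3]{FS} there is $d$ such that, on each residue class modulo $d$, each sequence $a_\gamma(s)$ is either eventually zero or asymptotic to $Cs^\alpha\rho^s$ for some $C,\rho>0$ and $\alpha\geq0$.

Fix $r$ and write $w\in L_n$ as $ucv$ with $\abs u=\abs v=r$.
Each triple $(u,\gamma,v)$ that occurs, with $\gamma$ the class of $c$, comes from exactly $a_\gamma(n-2r)$ words $w$.
So the law of this triple converges along each residue class modulo $d$.
The graph $\Delta_{2r}(c)$ depends only on $\gamma$, and Lemma~\ref{LemBall} finishes the proof.
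\end{proof}

\begin{example}\label{ExSofic}
Take the alphabet $\{0,1,*,\circ\}$ and two subsets $E_0,E_1$ of $\{*,\circ\}^2$, each with two elements.
Let $L$ consist of the factors of the words $\alpha^iu\beta^j$, where $\alpha,\beta\in\{*,\circ\}$, the word $u$ is non-empty and binary, and
\[
ij=0\qquad\text{or}\qquad(\alpha,\beta)\in E_{\abs u\bmod2}.
\]
This is the language of a sofic subshift.
Counting the words with zero, one and two tails gives $p(n)\sim(1+4+2)2^n=7\cdot2^n$.

First let $E_0=E_1=\{(*,*),(\circ,\circ)\}$.
For a word of $L$ containing a binary letter, the class in the preceding proof depends only on which tails are present.
Each of these classes has size asymptotic to a multiple of $2^s$, and the remaining words of $L$ are negligible.
So the whole sequence $\vec\sw_n$ converges.
For every binary word $c$ of length $n-1$, the graph $\vec\R_n$ contains the edges
\[
{*}c\to c0\leftarrow0c\to c{\circ},
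\]
but no edge ${*}c\to c{\circ}$.
In a horocyclic product the fourth edge is always present.
The vertices ${*}c$ have limiting proportion $1/14$, so the limit is not carried by horocyclic products.

Now keep $E_0$ and let $E_1=\{(*,*),(*,\circ)\}$.
The vertices of total degree $5$ are the words ${*}^iu$ with $i\geq1$ and $\abs u$ odd.
Their proportion tends to $2/21$ for even $n$ and to $1/21$ for odd $n$.
So the graphs $\sw_n$ do not converge, although $p(n+1)/p(n)\to2$.
\end{example}

\subsection{The set of all limits}

We finally show that Proposition~\ref{PropUk} is the only restriction on limit points.

\begin{theorem}\label{ThmAllLimits}
Let $k\geq2$.
\begin{enumerate}
\item For every subshift over $k$ letters, all limit points of $\vec\sw_n$ belong to $\U_k$.
\item There is a topologically mixing subshift over $k+1$ letters for which every element of $\U_k$ is a limit point of $\vec\sw_n$.
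\item Some element of $\U_k$ is not a limit point for any subshift over $k$ letters.
\end{enumerate}
In particular, the limit points of the spider-web graphs of all subshifts are exactly the elements of $\bigcup_k\U_k$.
\end{theorem}

The idea for Part 2 is to write the pieces of Lemma~\ref{LemPieces} at the two ends of long words.
The middles of these words are so numerous that, at a suitable length, all other words are negligible.

\begin{proof}
Part 1 is Proposition~\ref{PropUk}.

For Part 3, suppose that a limit point gives positive mass to $\orDL(k,k)$.
For each $t$, some vertex of some $\vec\R_n$ with $n\geq t$ is then the origin of $k^t$ oriented paths of length $t$.
The words appended along these paths are distinct, so $L_t=A^t$.
Thus $X$ is the full shift, and the limit is $\orDL(k,k)$.
Hence the average of the Dirac masses at $\orDL(k,k)$ and at the oriented line, which lies in $\U_k$, is never a limit point over $k$ letters.

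We now prove Part 2, over the alphabet $A\cup\{\#\}$.
Choose a sequence $(\nu_j)_{j\geq1}$ in $\U_k$ that takes each value of a countable dense subset infinitely often.

\emph{The middles.}
Let $K_j$ be the set of words in which any two letters $\#$ are separated by at least $j$ letters of $A$.
The number $\kappa_j(s)$ of such words of length $s$ satisfies
\[
\kappa_j(s)=k\kappa_j(s-1)+k^j\kappa_j(s-j-1)\qquad(s>j).
\]
By induction, $\kappa_j(s)$ lies between two positive multiples of $\lambda_j^s$, where $\lambda_j$ is the positive root of $k/\lambda+k^j/\lambda^{j+1}=1$.
This equation shows that $\lambda_j>\lambda_{j+1}>k\geq2$.

Let $W=W_j(\ell)$ be the set of words of $K_j$ of length $\ell$ that begin and end with $\#$.
It contains all words $\#0^jw0^j\#$ of length $\ell$ with $w\in K_j$.
So there is $C_j\geq1$, depending only on $j$ and $k$, such that for $\ell\geq2j+2$,
\begin{equation}\label{EqW}
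\lambda_j^\ell\leq C_j\abs W,\qquad\sum_{s=0}^\ell\kappa_j(s)\leq C_j\abs W.
\end{equation}

\emph{The subshift.}
We proceed in stages.
At stage $j$, apply Lemma~\ref{LemPieces} to $\nu_j$ with $r=j$ and $\delta=1/(jC_j)$.
This gives a disjoint union $H=H_j$ of pieces $Q^1,\dots,Q^a$ of some height $t$.
Let $b_0$ and $b_t$ be the numbers of vertices of $H$ at levels $0$ and $t$, so that
\begin{equation}\label{EqBoundary}
C_j(b_0+b_t)\leq\abs H/j.
\end{equation}
Choose distinct words $z_1,\dots,z_a$ over $A$, all of the same length $e\geq j$.
Then take $\ell$ large, as specified below, and put $n=n_j=t+2\ell+e$.
We require that $n_j>n_{j-1}$.

An \emph{island of stage $j$} is a word
\[
\alpha\,w\,z_i\,w'\,\beta,\qquad w,w'\in W,\quad1\leq i\leq a,\quad\alpha,\beta\in A^t,
\]
such that the unique oriented path of $\Delta_t$ from $(\alpha,\emptyset)$ to $(\emptyset,\beta)$ lies in $Q^i$.
Let $I_j$ be the set of these islands, and choose $N_j>n_j$ with $\abs{I_j}2^{-N_j}\leq2^{-j-1}$.
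The \emph{blocks} are the letter $0$ and the words $0^{N_j}\omega0^{N_j}$, for $j\geq1$ and $\omega\in I_j$.

Let $X$ be the subshift whose language consists of the factors of concatenations of blocks.
Two concatenations can be joined by any number of zeros, so $X$ is topologically mixing.

\emph{Copies of $H$.}
Fix $j$.
For $w,w'\in W$, send the vertex $(u,v)$ of $Q^i$ to the word $uwz_iw'v$ of length $n$, and treat the edges in the same way.
Every vertex and every edge of a piece lies on an oriented path from level $0$ to level $t$, so these words belong to $L$.
The first and last occurrences of $\#$ in $uwz_iw'v$ locate $wz_iw'$, and hence determine $w$, $w'$, $i$, $u$ and $v$.
We thus obtain a subgraph $\Gamma$ of $\vec\R_n$ consisting of $\abs W^2$ disjoint copies of $H$.
Its edges are exactly the factors of length $n+1$ of the islands of stage $j$.

\emph{The other edges.}
Consider a word of $L_{n+1}$ that is not an edge of $\Gamma$, together with one of its occurrences in a concatenation of blocks.
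If the occurrence meets an island $\omega$ of stage $j'\geq j$, it lies inside $0^{N_{j'}}\omega0^{N_{j'}}$, because $N_{j'}\geq n+1$.
We count the words in three cases.
All asymptotic estimates refer to $\ell\to\infty$, with $H$, $e$ and the earlier stages fixed.

(a) \emph{The occurrence meets no island of stage at least $j$.}
The word is then a factor of a concatenation of zeros and of blocks of earlier stages.
Let $B$ bound the lengths of these blocks.
The sum of $2^{-\text{length}}$ over all blocks is at most $1$, so by induction there are at most $2^s$ concatenations of length $s$.
After padding with zeros, our word is a factor of a concatenation of length $n+1+2B$.
The number of such words is therefore $O(2^{2\ell})$.
This is $o(\abs W^2)$ by \eqref{EqW}, since $\lambda_j>2$.

(b) \emph{It meets an island of stage $j'>j$.}
The word then belongs to $K_{j'}\subseteq K_{j+1}$.
The number of such words is at most $\kappa_{j+1}(n+1)=O(\lambda_{j+1}^{2\ell})=o(\abs W^2)$.
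This bound does not depend on the choices made at later stages.

(c) \emph{It meets an island $\alpha wz_iw'\beta$ of stage $j$ without being contained in it.}
Suppose that it starts $s\geq1$ positions before the island.
If $s\leq\ell+1$, the word is $0^s\alpha wz_iw''$, where $w''\in K_j$ has length $\ell+1-s$.
The pair $(i,\alpha)$ is a vertex of $H$ of level $0$.
By \eqref{EqW}, there are at most $C_jb_0\abs W^2$ such words.
If $s>\ell+1$, the word is determined by $s$, $(i,\alpha)$ and $w$, which leaves at most $nb_0\abs W=o(\abs W^2)$ possibilities.
The words ending after the island are counted in the same way, with $b_t$ in place of $b_0$.

By \eqref{EqBoundary}, we can therefore choose $\ell$ at stage $j$ so large that $\vec\R_n$ has at most
\[
\frac2j\abs H\abs W^2=\frac2j\abs\Gamma
\]
edges outside $\Gamma$, whatever is done at later stages.

\emph{Conclusion.}
Every vertex of $\vec\R_n$ outside $\Gamma$ lies on one of these edges, and all degrees are at most $2k+2$.
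So, for each fixed $r$, the laws of the $r$-balls in $\vec\R_{n_j}$ and in $\Gamma$ differ by $O(1/j)$.
The law in $\Gamma$ is the law in $H_j$, which for $j\geq r$ is within $1/j$ of the law under $\nu_j$.
Hence $(\vec\R_{n_j})$ and $(\nu_j)$ have the same limit points, and these include all of $\U_k$.
\end{proof}

\begin{remark}
Theorem~\ref{ThmAllLimits} shows that topological mixing cannot replace domination in Theorem~\ref{ThmHorocyclic}.
It concerns subsequences only.
Limits of whole sequences are more restricted, since by Theorem~\ref{ThmLamplighter} the only regular graphs among them are the $\DL(q,q)$.
By Example~\ref{ExSofic}, they need not be horocyclic products.
We leave their complete description open.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AL} D.~Aldous and R.~Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. 12 (2007), 1454--1508.
\bibitem{BW} L.~Bartholdi and W.~Woess, \emph{Spectral computations on lamplighter groups and Diestel-Leader graphs}, J. Fourier Anal. Appl. 11 (2005), 175--202.
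\bibitem{BS} I.~Benjamini and O.~Schramm, \emph{Recurrence of distributional limits of finite planar graphs}, Electron. J. Probab. 6 (2001), no.~23.
\bibitem{Bo} R.~Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory 8 (1974), 193--202.
\bibitem{CT} V.~Climenhaga and D.~J.~Thompson, \emph{Intrinsic ergodicity beyond specification: $\beta$-shifts, $S$-gap shifts, and their factors}, Israel J. Math. 192 (2012), 785--817.
\bibitem{Dr} B.~Drummond, \emph{Limits of Rauzy graphs of low-complexity words}, M.Sc. thesis, University of Ottawa, 2019.
\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.
\bibitem{GLMZ} B.~Greenfeld, P.-H.~Leemann, C.~G.~Moreira and E.~Zelmanov, \emph{Polynomial complexity, random graphs, and strict ergodicity}, arXiv:2611.08973.
\bibitem{GLN} R.~Grigorchuk, P.-H.~Leemann and T.~Nagnibeda, \emph{Lamplighter groups, de Bruijn graphs, spider-web graphs and their spectra}, J. Phys. A 49 (2016), 205004; arXiv:1502.06722.
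\bibitem{Ka} V.~A.~Kaimanovich, \emph{Circular slider graphs: de Bruijn, Kautz, Rauzy, lamplighters and spiders}, arXiv:1812.01546.
\bibitem{KS} V.~A.~Kaimanovich and F.~Sobieczky, \emph{Stochastic homogenization of horospheric tree products}, arXiv:0906.5296.
\bibitem{Le} P.-H.~Leemann, \emph{On subgroups and Schreier graphs of finitely generated groups}, Ph.D. thesis, Universit\'e de Gen\`eve, 2016.
\bibitem{LNSV} P.-H.~Leemann, T.~Nagnibeda, A.~Skripchenko and G.~Veprev, \emph{Limits of Rauzy graphs of languages with subexponential complexity}, arXiv:2402.15877.
\bibitem{MW} B.~Mohar and W.~Woess, \emph{A survey on spectra of infinite graphs}, Bull. London Math. Soc. 21 (1989), 209--234.
\bibitem{Wa} P.~Walters, \emph{Equilibrium states for $\beta$-transformations and related transformations}, Math. Z. 159 (1978), 65--88.
\bibitem{Wo} W.~Woess, \emph{Lamplighters, Diestel-Leader graphs, random walks, and harmonic functions}, Combin. Probab. Comput. 14 (2005), 415--433.
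\end{thebibliography}
\end{document}
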